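\documentclass[12pt,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\Ib}{\bar I}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title{Potential-independent bounds on spin effects in the radiative decays
$\Upsilon(3S)\to\gamma+\chi_{bJ}(1P)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove two-sided inequalities between the matrix elements $I_J$ of the
three transitions $\Upsilon(3S)\to\gamma+\chi_{bJ}(1P)$. They hold to
first order in the spin forces, with the spin-orbit force, the tensor force
and $S$--$D$ mixing summed over all intermediate states. The static
potential is any member of a wide class of concave potentials for which the
spin-averaged matrix element $\Ib$ is nonnegative. For the one-gluon ratio
of the spin couplings we obtain $5/9<(I_1-I_0)/(I_2-I_0)\le 5/7$, up to
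small explicit remainders proportional to $\Ib$. The spin-orbit force alone
would give $1/3$. The measured widths then imply $I_0<0<I_1<I_2$, so the
sign of $I_1$ is opposite to that in the spin-orbit explanation of the
suppressed $J=1$ decay. The central BaBar values of $\Gamma_0$ and
$\Gamma_2$ give $2.5~{\rm eV}\lesssim\Gamma_1\lesssim 29$~eV, with no fit of
the potential. Bounds for other ratios of the couplings are also derived.
\end{abstract}

\maketitle

\section{Introduction}

All three decays $\Upsilon(3S)\to\gamma+\chi_{bJ}(1P)$ have been studied by
CLEO \cite{CLEO} and BaBar \cite{BaBar}. Their partial widths follow the
unusual order $\Gamma_2>\Gamma_0>\Gamma_1$, while a common dipole matrix
element (m.e.) would give $\Gamma_2>\Gamma_1>\Gamma_0$. The spin-averaged
m.e. is close to a zero, which for power-law potentials lies near the
exponent $-0.4$ \cite{GR}. Small corrections to the wave functions therefore
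control the rates \cite{MR}. The same mechanism was found by Fermi in the
doublets of alkali atoms \cite{Fermi}.

The predictions depend strongly on the model. In the compilation of
Ref.~\cite{Rosner}, $\Gamma_1$ ranges from 0.3 to 110~eV. Badalian and
Bakker \cite{BB} reproduced the BaBar data by mixing the $1P$ state with the
$2P$ and $3P$ states through the spin-orbit force. They obtained
$I_{0,1,2}=-0.063,\ -0.020,\ 0.066$~GeV$^{-1}$. Their calculation uses one
form of the static potential, and leaves out the higher $P$ states and the
tensor force.

More complete treatments exist. Deng {\it et al.} \cite{Deng} solved a
screened potential model numerically, with the spin-orbit and diagonal
tensor terms inside the radial equation, and improved on the description of
these decays in other quark models \cite{GM}. The full $O(v^2)$ formula for
$E1$ widths was derived in effective field theory \cite{BPV} and evaluated
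for the $1P\to1S$ transitions \cite{SSV}. A $D$-wave component of
$\Upsilon(3S)$ was considered in Ref.~\cite{CKK}, with a free mixing angle.
In each case the numbers need a chosen potential or an extra parameter.
Since the m.e. result from strong cancellations, it has remained unclear
which features survive a change of the potential.

In this paper we show that the relative position of the three m.e. is such
a feature. We determine the sign of the spin-orbit amplitude, and bound the
complete tensor amplitude above and below in terms of it, for a whole class
of potentials. To our knowledge these inequalities are new. Our methods
belong to the approach of Baumgartner, Grosse, and Martin to the order of
energy levels \cite{BGM1,BGM2,book}.

\section{Radiative decays}

The $E1$ width is \cite{KR}
\begin{equation}
\Gamma_J=\frac{4}{27}\,\alpha\,e_b^2\,(2J+1)\,E_\gamma^3\,I_J^2 .
\label{width}
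\end{equation}
The unperturbed radial Hamiltonians are
\begin{equation}
H_l=\frac1m\left[-\frac{d^2}{dr^2}+\frac{l(l+1)}{r^2}\right]+V(r).
\end{equation}
Let $u$ and $\varphi$ be the normalized reduced $3S$ and $1P$ functions,
both positive near the origin, and let $r_1<r_2$ be the nodes of $u$. We
write
\begin{equation}
E=E_{3S},\qquad \omega=E-E_{1P},\qquad
\Ib=\int_0^\infty r\,u\varphi\,dr,\qquad
\lan f\ran=\int_0^\infty f\varphi^2dr .
\end{equation}

The potential has three continuous derivatives for $r>0$. With
$B(r)=2V-rV'$, we assume that
\begin{gather}
V'>0,\qquad V''\le0,\qquad (r^2V')'>0, \label{V1}\\
r^2B',\qquad -r^4V'',\qquad (r^2V')'/B'\qquad\text{are nondecreasing.}
\label{V2}
\end{gather}
Conditions (\ref{V1}) are the usual requirements of attraction, concavity
and asymptotic freedom \cite{book}. They imply $B'=V'-rV''>0$. Conditions
(\ref{V2}) limit how fast the local exponent $\beta=-rV''/V'\in[0,2)$ can
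vary. They are equivalent to
\begin{equation}
-\min\{(1+\beta)(2-\beta),\ \beta(3-\beta)\}\le r\beta'
\le\tfrac13(1+\beta)(2-\beta).
\end{equation}
Suppose the force is any positive superposition of powers $r^{-n}$ with
$0\le n\le2$, other than the pure Coulomb force. Then $\beta$ is a weighted
mean of $n$, and $-r\beta'$ is the corresponding variance, which lies between
$0$ and $\beta(2-\beta)$. Hence the class contains the Cornell, logarithmic
and power-law potentials (with exponent in $(-1,1]$), and all their sums.

The $J$-dependent interaction is
\begin{equation}
V_{\rm SD}=\left(\frac{c}{r^3}-\frac{s}{r}\right)\bm L\cdot\bm S
+\frac{\tau}{r^3}\,S_{12},\qquad \tau>0,\quad s\ge0 .
\label{VSD}
\end{equation}
One-gluon exchange gives $c=6\tau=2\alpha_s/m^2$, and scalar confinement
gives $s=\sigma/2m^2$. The spin-orbit term has the form used in
Ref.~\cite{BB}. We leave $c,s,\tau$ free and independent of $V$. In the
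${}^3P_J$ states with $J=0,1,2$, the diagonal elements of $\bm L\cdot\bm S$
are $\xi_J=-2,-1,1$, and those of $S_{12}$ are $t_J=-4,2,-2/5$. The masses
are
\begin{equation}
M_J=M_{\rm cog}+\xi_Ja+t_Jb,\qquad
a=c\lan r^{-3}\ran-s\lan r^{-1}\ran,\qquad b=\tau\lan r^{-3}\ran .
\label{ab}
\end{equation}
The measured splittings $M_1-M_0=33.34$~MeV and $M_2-M_1=19.43$~MeV, as
listed in Ref.~\cite{Deng}, give $a=13.65$~MeV, $b=3.28$~MeV and $a/b=4.16$.

A radial perturbation $W$ in the $P$ wave changes the m.e. by
\begin{equation}
\delta[W]=\sum_{n\ge2}
\frac{\lan3S|r|nP\ran\lan nP|W|1P\ran}{E_{1P}-E_{nP}},
\label{sum}
\end{equation}
where the sum includes the continuum if there is one. The tensor force also
replaces $u$ by $u+wS_{12}$, acting on the triplet spin function \cite{RS},
where $(H_2-E)w=-\tau u/r^3$. Since $S_{12}$ commutes with $\bm r$, this
$D$-wave term adds $t_J\int r\varphi w\,dr$ to the m.e. Mixing of ${}^3P_2$
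with ${}^3F_2$ does not contribute in first order. Thus
\begin{gather}
I_J=I_c+\xi_JA+t_JT,\qquad T=T_P+T_D, \label{IJ}\\
A=\delta[c/r^3-s/r],\qquad T_P=\delta[\tau/r^3],\qquad
T_D=\int r\varphi w\,dr .\nonumber
\end{gather}

The common term $I_c$ consists of $\Ib$ and all $J$-independent $O(v^2)$
corrections. These include the relativistic kinetic energy, the spin-spin
force, recoil and retardation, and they cancel in the differences of the
$I_J$. The $J$-dependent correction to the transition operator
\cite{BPV,SSV} reduces, by Eq.~(\ref{vel}) below, to a term of magnitude
$|\xi_J|\kappa_bE_\gamma\Ib/4m$. Here $\kappa_b=O(\alpha_s)$ is the anomalous
magnetic moment of the quark. This term is of higher order and is less than
$0.005\,\Ib$, so we omit it.

To state the result we need two remainders. Put $B_*=2E+3\omega$,
$B_i=B(r_i)$, $f_i=r_i^2V'(r_i)$, and
\begin{equation}
\epsilon_-=\frac{m\tau}{6r_2}\,\Ib,\qquad
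\epsilon_+=\frac{m^2\tau\,\Omega}{72}\,\Ib,\qquad
\Omega=f_2+(f_2-f_1)\frac{B_*-B_2}{B_2-B_1}.
\label{eps}
\end{equation}

\medskip\noindent
{\bf Theorem.} {\it Let $V$ satisfy (\ref{V1}) and (\ref{V2}), and let
$\Ib\ge0$ and $a>0$. Then
\begin{equation}
A>0,\qquad \frac{\tau}{c}\le\frac{T_P}{A}\le\frac ba ,
\label{th1}
\end{equation}
and the complete tensor amplitude obeys
\begin{equation}
\frac{\tau}{c}\,A-\epsilon_-<T\le
\max\left\{\frac{2\tau}{c},\frac{4b}{3a}\right\}A+\epsilon_+ .
\label{th2}
\end{equation}
In particular, if $c=6\tau$ and $a\ge4b$, the m.e. (\ref{IJ}) satisfy}
\begin{equation}
\frac{5I_2+4I_0}{9}-4\epsilon_-<I_1\le
\frac{5I_2+2I_0}{7}+\frac{24}{7}\epsilon_+ .
\label{th3}
\end{equation}

The proof is given in Secs.~III and IV. Three comments concern its use.

\begin{enumerate}

\item The hypothesis $\Ib\ge0$ is the case met in bottomonium. The
nonrelativistic values in Ref.~\cite{BB} are $0.007$ and $0.011$~GeV$^{-1}$.
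The value of Ref.~\cite{KR}, as quoted in Ref.~\cite{CKK}, becomes
$+0.023$~GeV$^{-1}$ in our phase convention. For $V=\sigma r-\kappa/r$ we
prove in Sec.~IV that $\Ib\ge0$ whenever $m\kappa\omega\ge2\sigma$. With
$m=4.8$~GeV, $\omega=0.455$~GeV and $\sigma=0.18$~GeV$^2$, it suffices that
$\kappa\ge0.17$.

\item The remainders vanish at the zero of $\Ib$ and are small near it. For a
rough estimate take $\alpha_s=0.38$, $\kappa=0.5$, nodes at about $1.2$ and
$3$~GeV$^{-1}$, and $E-V(r_2)\approx0.4$~GeV. Then $\Omega\approx6$,
$\epsilon_-\approx0.0015\,\Ib$ and $\epsilon_+\approx0.01\,\Ib$. For the
values of $\Ib$ just quoted, the limits in (\ref{th3}) move by less than
$0.001$~GeV$^{-1}$. We drop the remainders when comparing with data.

\item Equation (\ref{IJ}) gives
\begin{equation}
R\equiv\frac{I_1-I_0}{I_2-I_0}=\frac{A+6T}{3A+18T/5}.
\end{equation}
Without the tensor force $R=1/3$, as in Ref.~\cite{BB}. With it,
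(\ref{th3}) reads $5/9<R\le5/7$. So $S$--$D$ mixing cannot cancel the
$P$-wave tensor term and restore the spin-orbit pattern.

\end{enumerate}

\begin{table}
\caption{Measured widths (in eV) and m.e. (in GeV$^{-1}$). The magnitudes
$|I_J|$ follow from Eq.~(\ref{width}).}
\begin{tabular}{cccccc}
\hline\hline
~$J$~ & ~$E_\gamma$ (MeV)~ & ~$\Gamma_J$, CLEO~ & ~$\Gamma_J$, BaBar~ &
~$|I_J|$, BaBar~ & ~$I_J$, Ref.~\cite{BB}~\\
\hline
2 & 433.5 & $157\pm30$ & $216\pm25$ & $0.066\pm0.004$ & $0.066$\\
1 & 452.1 & $33\pm10$ & $10^{+8}_{-6}$ & $0.017\pm0.006$ & $-0.020$\\
0 & 483.9 & $61\pm23$ & $55\pm10$ & $0.064\pm0.006$ & $-0.063$\\
\hline\hline
\end{tabular}
\end{table}

We now use the data of Table~I. Since $c/\tau\ge a/b$, the theorem gives
$0<T/A\le2b/a<5/6$, and hence $I_0<I_1<I_2$. Both experiments find $|I_1|$
smaller than $|I_0|$ and $|I_2|$, which forces $I_0<0<I_2$. This is the only
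information on the $J=1$ decay that we use. The widths $\Gamma_0$ and
$\Gamma_2$ then give the intervals of Table~II.

\begin{table}
\caption{Intervals from Eq.~(\ref{th2}) for $a/b=4.16$ and the central BaBar
values of $\Gamma_0$ and $\Gamma_2$. Their errors, taken as independent, move
each limit on $I_1$ by about $\pm0.003$~GeV$^{-1}$.}
\begin{tabular}{lcccc}
\hline\hline
~$c/\tau$ & ~~$T/A$~~ & ~~$R$~~ & ~~$I_1$ (GeV$^{-1}$)~~ & ~$\Gamma_1$ (eV)~\\
\hline
~6 (one gluon)~ & $1/6$ -- $1/3$ & $5/9$ -- $5/7$ & 0.009 -- 0.029 & 2.5 -- 29\\
~5 & ~0.20 -- 0.40~ & ~0.59 -- 0.77~ & 0.013 -- 0.036 & 6 -- 43\\
~4.16 ($s=0$) & 0.24 -- 0.48 & 0.63 -- 0.82 & 0.019 -- 0.043 & 11 -- 62\\
\hline\hline
\end{tabular}
\end{table}

The last two rows allow for corrections to the ratio $c/\tau$. The value 5
is about what Eq.~(\ref{ab}) requires for $s=\sigma/2m^2$ and
$\lan r^{-1}\ran\approx0.6$~GeV. In every row $I_1$ is positive. The BaBar
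value of $\Gamma_1$ lies inside the first two intervals. With the CLEO inputs
the upper limit in the first row is $0.021\pm0.005$~GeV$^{-1}$, about 1.4
standard deviations below the CLEO value $|I_1|=0.031\pm0.005$~GeV$^{-1}$.

\section{Corrections to the $P$ states}

From now on all energies and potentials are multiplied by $m$, so that $m=1$.
Define
\begin{equation}
q=\frac2r-\frac{\varphi'}{\varphi},\qquad g=\frac qr,\qquad Q=rq,
\qquad x=r^2 .
\end{equation}
A subscript $x$ denotes a derivative with respect to $x$. The Schr\"odinger
equation becomes
\begin{equation}
q'=q^2-\frac{4q}{r}-V+E_{1P},\qquad\text{or}\qquad
2xQ_x=Q^2-3Q-x(V-E_{1P}).
\label{ric}
\end{equation}
It follows that for any $j$ and $l$
\begin{equation}
(H_l-E)(r^j\varphi)=
\left[\frac{l(l+1)-(j+1)(j+2)}{r^2}+2jg-\omega\right]r^j\varphi .
\label{gauge}
\end{equation}
By (\ref{V1}), $V'=O(r^{-2})$ at the origin and $V$ grows at most linearly.
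Hence $q$ is bounded at the origin and is $O(\sqrt r)$ at infinity, and the
bound states decay exponentially. These facts justify the integrations by
parts below.

We use the following maximum principle. Let $n>1$ and
\begin{equation}
\cL_nf=-f''-\left(\frac nr-2q\right)f'=-\frac1p(pf')',\qquad
p=r^{n-4}\varphi^2 .
\end{equation}
{\it Suppose that $\cL_nf+Uf\ge0$ with $U>0$, that $f=o(r^{1-n})$ at the
origin, and that $f$ is polynomially bounded at infinity. Then $f\ge0$.}
Indeed, $pf'$ strictly decreases wherever $f<0$. So if $f$ is negative
somewhere, there is a point with $f<0$ and $f'\ne0$. If $f'<0$ there, then
$pf'\le-C<0$ to its right and $f\to-\infty$ exponentially. If $f'>0$, then
$pf'\ge C>0$ to its left and $f\le-C'r^{1-n}$ near the origin. Both cases are
excluded.

\medskip\noindent
{\bf Lemma 1.} {\it One has $q>0$, $q'\ge0$ and $Q_{xx}\le0$. Consequently
$Q_x>0$, $g$ is nonincreasing, and $r^2q''\le q$.}

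\medskip\noindent
{\it Proof.} Differentiating (\ref{ric}) gives $\cL_4q+4q/r^2=V'>0$. So
$q\ge0$, and $q$ cannot vanish on an interval.

The inequality $q'\ge0$ is due to Ref.~\cite{BGM1}; we include a short
argument. From (\ref{ric}), $(r\varphi^2q')'=\varphi^2N$ with
$N=q^2-(rV)'+E_{1P}$. Consider a maximal interval on which $q'<0$. The
function $r\varphi^2q'$ vanishes at its ends, so $N$ is negative at one point
and positive at a later one. But $N'=2qq'-(r^2V')'/r<0$ on this interval, a
contradiction. Thus $q'\ge0$, $q>0$ and $Q_x=(q'+g)/2>0$.

Now differentiate the second form of (\ref{ric}) three times in $x$. For
$f=-Q_{xx}$ this gives
\begin{equation}
\cL_8f+12Q_xf=-2(xV)_{xxx}=\frac{(r^3B')'}{4r^5}\ge0 .
\end{equation}
By (\ref{ric}), $f=O(r^{-3})$ at the origin and $f$ is polynomially bounded
at infinity. Hence $f\ge0$. Since $Q$ is concave in $x$ and $Q(0)=0$, the
ratio $g=Q/x$ is nonincreasing. Finally, $Q_{xx}\le0$ is the same as
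$r^2q''\le q-rq'$. $\square$

\medskip

The sum (\ref{sum}) is done by the method of Dalgarno and Lewis \cite{DL}.
The correction to $\varphi$ is $(F-\lan F\ran)\varphi$, where
\begin{equation}
Z\equiv r^2F'=\frac{r^2}{\varphi^2}\int_0^r(W-\lan W\ran)\varphi^2dr,
\qquad Z'=2\left(q-\frac1r\right)Z+r^2(W-\lan W\ran).
\label{Z}
\end{equation}
Therefore
\begin{equation}
\delta[W]=\int F\,d\mu-\Ib\lan F\ran,\qquad d\mu=r\,u\varphi\,dr .
\label{dW}
\end{equation}

\medskip\noindent
{\bf Lemma 2.} {\it For $W=1/r$ and for $W=V'$, the function $Z$ is
nonnegative and nondecreasing. For $W=r^{-3}-\lambda/r$ with
$\lambda=\lan r^{-3}\ran/\lan r^{-1}\ran$, it is nondecreasing and
$Z\ge1/2$.}

\medskip\noindent
{\it Proof.} In each case $W-\lan W\ran$ changes sign at most once, from plus
to minus, so $Z\ge0$. For $W=1/r$ the inequality is strict. Dividing the
second equation (\ref{Z}) by $r^2$ and differentiating, we find
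\begin{equation}
-r^2Z''+2qr^2Z'+(6+2r^2q'-4rq)Z=-r^4W' .
\end{equation}
One more derivative gives
\begin{equation}
\cL_2Z'+\left(\frac6{r^2}+4q'\right)Z'
=\frac{(-r^4W')'+(4q-2r^2q'')Z}{r^2}.
\end{equation}
For $W=1/r$ and $W=V'$ the right side is nonnegative, by (\ref{V2}) and
Lemma~1. In these cases $Z=O(r)$ and $Z'=O(1)$ at the origin, so $Z'\ge0$.

In the third case $\lan W\ran=0$ and $Z(0)=1/2$. Equation (\ref{Z}) reads
$2xZ_x=2(Q-1)Z+1-\lambda x$. Two derivatives in $x$ give
\begin{equation}
\cL_5Z_x+8Q_xZ_x=-4Q_{xx}Z\ge0 .
\end{equation}
As $Z_x=O(r^{-2})$ at the origin, we conclude that $Z_x\ge0$. $\square$

\medskip

The next lemma turns this monotonicity into the sign of an oscillating
integral.

\medskip\noindent
{\bf Lemma 3.} {\it Let $\Ib\ge0$. Let $r^2F'$ be nonnegative, nondecreasing
and polynomially bounded. Then
\begin{equation}
\int F\,d\mu\ge\Ib\lan F\ran,\qquad \int F\,d\mu\ge\Ib\,F(r_1).
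\end{equation}
Both inequalities are strict if $F'>0$ everywhere.}

\medskip\noindent
{\it Proof.} Let $\pi$ be either the measure $\varphi^2dr$ or a unit mass at
$r_1$. Put $M(r)=\int_0^rd(\mu-\Ib\pi)$, so that $M(0)=M(\infty)=0$.

The measure $\mu-\Ib\pi$ is nonpositive on one interval and nonnegative
outside it. For the unit mass this is clear from the signs of $u$. In the
other case its density is $(y-\Ib)\varphi^2$, with $y=ru/\varphi$. Equation
(\ref{gauge}) with $l=0$, $j=-1$ gives
\begin{equation}
\left(\frac{\varphi^2}{r^2}\,y'\right)'=-(\omega+2g)\frac{u\varphi}{r}.
\end{equation}
Integrating from $0$ and from $\infty$ shows that $y$ decreases on $(0,r_1)$
and increases on $(r_2,\infty)$. Between the nodes $y<0$. So the set where
$y<\Ib$ is an interval, as claimed. Hence there is an $r_M\in[0,\infty]$ with
$M\ge0$ for $r<r_M$ and $M\le0$ for $r>r_M$.

Equation (\ref{gauge}) with $l=j=0$ gives
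\begin{equation}
\int\left(\omega+\frac2{r^2}\right)u\varphi\,dr=0 .
\label{null}
\end{equation}
That is, $\int h\,d\mu=0$ for $h=\omega/r+2/r^3$. Integration by parts yields
$\int|h'|M\,dr=-\Ib\int h\,d\pi\le0$, so $r_M$ is finite. The ratio
$\rho=F'/|h'|=r^2F'/(\omega+6/r^2)$ is nonnegative and nondecreasing.
Therefore
\begin{equation}
\int F\,d(\mu-\Ib\pi)=-\int[\rho-\rho(r_M)]\,|h'|M\,dr
+\rho(r_M)\,\Ib\int h\,d\pi\ge0 .
\end{equation}
If $F'>0$, then $\rho$ increases strictly and the first term is positive.
$\square$

\medskip

Write $\delta_1=\delta[1/r]$, $\delta_*=\delta[r^{-3}-\lambda/r]$ and
$\delta_3=\delta[r^{-3}]=\delta_*+\lambda\delta_1$. Lemmas 2 and 3 give
$\delta_1>0$, $\delta_*>0$ and $\delta[V']\ge0$. By (\ref{ab}),
$c\lambda-s=\tau\lambda a/b$. Hence
\begin{equation}
A=\tau\left(\frac c\tau\,\delta_*+\frac ab\,\lambda\delta_1\right),\qquad
T_P=\tau(\delta_*+\lambda\delta_1).
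\label{AT}
\end{equation}
Since $0<a/b\le c/\tau$, this proves (\ref{th1}).

We shall also need two estimates for the overlaps $Y=\int u\varphi\,dr$ and
$X=-\int r\,u\varphi'dr$:
\begin{equation}
X\le4\delta_3,\qquad -Y\le2\delta_* .
\label{XY}
\end{equation}
For the first, differentiate the Schr\"odinger equation to get
$(H_1-E_{1P})\varphi'=(4/r^3-V')\varphi$. The perturbation $4/r^3-V'$ thus
produces the correction $-\varphi'$, and so $X=4\delta_3-\delta[V']$. For the
second, let $F$ belong to $W=r^{-3}-\lambda/r$, with $\lan F\ran=0$. By
Lemma~2, the function $F+1/(2r)$ satisfies the hypothesis of Lemma~3. Hence
$\delta_*+Y/2\ge\Ib\lan r^{-1}\ran/2\ge0$.

\section{$S$--$D$ mixing}

Let $E(n,l)$ be the level with $n$ nodes. We use two theorems on the order of
levels. If $(r^2V')'>0$, then $E(n+1,l)>E(n,l+1)$ \cite{BGM1}. If
$(V'/r)'<0$, then $E(n+1,l)<E(n,l+2)$ \cite{BGM2}. Both hypotheses follow
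from (\ref{V1}), so
\begin{equation}
E_{1D}<E<E_{2D}.
\label{order}
\end{equation}
There is then a unique regular, decaying solution of
\begin{equation}
(H_2-E)\psi=-r\varphi .
\label{psi}
\end{equation}
It is $O(r^3)$ at the origin. Green's formula gives
\begin{equation}
T_D=\tau\int\frac{d\nu}{r},\qquad d\nu=\frac{\psi u}{r^2}\,dr .
\end{equation}

From $u''=(V-E)u$ one checks directly that
\begin{align}
(H_2-E)\,u&=6u/r^2,\nonumber\\
(H_2-E)(u'/r-u/r^2)&=(B-2E)\,u/r^2,\label{ladder}\\
(H_2-E)(u'-3u/r)&=-(r^2V'+12/r)\,u/r^2 .\nonumber
\end{align}
Ladder relations of this kind are familiar from the level-ordering problem
\cite{book}. We also have the velocity form of the m.e.,
\begin{equation}
\int u\,(\varphi'+\varphi/r)\,dr=-\omega\Ib/2 .
\label{vel}
\end{equation}
Multiply (\ref{ladder}) by $\psi$, integrate, and use (\ref{psi}) and
(\ref{vel}). The result is
\begin{equation}
\int d\nu=-\frac{\Ib}{6},\qquad
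\int B\,d\nu=-\frac{\Ib}{6}B_*,\qquad
\int\left(r^2V'+\frac{12}{r}\right)d\nu=X-4Y .
\label{mom}
\end{equation}
Note that $B_1<B_2<B_*$. Indeed, $u$ has a maximum beyond $r_2$, where
$V\le E$, and so $B_2<2V(r_2)<2E$.

To use (\ref{mom}) we need the sign of $\psi$. The maximum principle does not
give it, because $E$ lies above the lowest $D$ level. For energies slightly
above a ground state the sign is described by the anti-maximum principle
\cite{CP}. Here $E$ may be anywhere in the gap (\ref{order}), and the
hypothesis on $\Ib$ takes the place of closeness to $E_{1D}$.

\medskip\noindent
{\bf Lemma 4.} {\it If $\Ib\ge0$, then $\psi>0$ for all $r>0$.}

\medskip\noindent
{\it Proof.} Let $D_0$ and $D_\infty$ solve $(H_2-E)D=0$. We take $D_0$
regular and positive near the origin, and $D_\infty$ decaying and positive at
large $r$. By (\ref{order}) and Sturm's oscillation theorem, each has exactly
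one zero, at $z_0$ and $z_\infty$ respectively. Sturm comparison shows that
$u$ has a zero beyond $z_\infty$, so $z_\infty<r_2$. Equation (\ref{psi})
gives
\begin{align}
D_0\psi'-D_0'\psi&=N_0(r)\equiv\int_0^rr\varphi D_0\,dr,\label{W0}\\
D_\infty'\psi-D_\infty\psi'&=N_\infty(r)\equiv
\int_r^\infty r\varphi D_\infty\,dr .\label{Winf}
\end{align}
The proof has four steps.

\begin{enumerate}

\item {\it $N_0>0$ everywhere.} Let $v>0$ be the $1D$ function, and put
$\theta=r\varphi/v$. By (\ref{gauge}),
$(v^2\theta')'=(E_{1D}-E_{1P}-2g)\,r\varphi v$. The bracket is nondecreasing
and $v^2\theta'$ vanishes at both ends, so $\theta'\le0$.

Next put $K(r)=\int_0^rvD_0\,dr$, so that $v^2(D_0/v)'=-(E-E_{1D})K$. The
function $K$ increases up to $z_0$ and then decreases. If it reached zero,
$D_0/v$ would tend to $+\infty$, although $D_0<0$ beyond $z_0$. Hence $K>0$,
and $N_0=\theta K-\int_0^r\theta'K\,dr>0$.

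\item {\it Position of a possible node.} By (\ref{W0}), $\psi(z_0)>0$, and
$\psi/D_0$ increases strictly on each side of $z_0$. It tends to zero at
infinity, so $\psi>0$ on $[z_0,\infty)$. If the lemma fails, $\psi$ therefore
has exactly one zero $r_n$, with $\psi'(r_n)>0$ and $\psi<0$ on $(0,r_n)$. We
assume this from now on.

Equation (\ref{Winf}) gives $N_\infty(r_n)=-D_\infty(r_n)\psi'(r_n)$. For
$r_n\ge z_\infty$ the left side would be positive and the right side
nonpositive. Thus $r_n<z_\infty<r_2$ and $N_\infty(r_n)>0$. Since $N_\infty$
increases up to $z_\infty$, it is positive on all of $[r_n,\infty)$.

\item {\it The function $k=\psi/(r^3\varphi)$ increases strictly on
$[r_n,\infty)$.} Otherwise let $r_e>r_n$ be its first critical point, and put
$k_e=k(r_e)>0$. The function $\eta=\psi-k_er^3\varphi$ satisfies
$\eta(r_e)=\eta'(r_e)=0$ and $\eta''(r_e)\le0$. By (\ref{gauge}),
\begin{equation}
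(H_2-E)\eta=r\varphi S,\qquad S=14k_e-1+k_e(\omega x-6Q).
\end{equation}
Hence $S(r_e)\ge0$. By Lemma~1, $S$ is convex in $x$, and $S\to+\infty$
because $Q=o(x)$. Green's formula with $D_0$ on $(0,r_e)$ and with $D_\infty$
on $(r_e,\infty)$ gives
\begin{align}
0&=\int_0^{r_e}S\,r\varphi D_0\,dr
=S(r_e)N_0(r_e)-\int_0^{r_e}S'N_0\,dr,\label{G0}\\
0&=\int_{r_e}^\infty S\,r\varphi D_\infty\,dr
=S(r_e)N_\infty(r_e)+\int_{r_e}^\infty S'N_\infty\,dr .\label{Ginf}
\end{align}
If $S'(r_e)<0$, then $S'<0$ on $(0,r_e)$ and the right side of (\ref{G0}) is
positive. If $S'(r_e)\ge0$, then $S'\ge0$ beyond $r_e$ and the right side of
(\ref{Ginf}) is positive. So $r_e$ does not exist.

\item {\it Contradiction.} Put $k_2=k(r_2)>0$. By steps 2 and 3, $k-k_2$ has
the sign of $r-r_2$. Also $B-B_1$ has the sign of $r-r_1$. Their product has
the sign of $u$. Since $d\nu=k\,d\mu$, Eq.~(\ref{mom}) gives
\begin{equation}
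0<\int(k-k_2)(B-B_1)\,d\mu
=-\frac{\Ib}{6}(B_*-B_1)-k_2\int(B-B_1)\,d\mu .
\end{equation}
By (\ref{V2}), Lemma~3 applies to $F=B$, so the last integral is nonnegative.
The right side is then nonpositive, which is impossible. $\square$

\end{enumerate}

We can now finish the proof of the theorem. By Lemma~4, the density of $\nu$
has the sign of $u$. Let $f$ be convex as a function of $B$, and let
$\ell_f(B)$ be the linear function that agrees with $f$ at $B_1$ and $B_2$.
Then $(f-\ell_f)u\ge0$, and the first two relations (\ref{mom}) give
\begin{equation}
\int f\,d\nu\ge-\frac{\Ib}{6}\,\ell_f(B_*).
\label{chord}
\end{equation}

First take $f=1/r$. It is convex in $B$, because $df/dB=-1/(r^2B')$ is
nondecreasing. It is not linear in $B$: a constant $r^2B'$ means
$V'=C_1/r^2+C_2r$, which (\ref{V1}) excludes. So (\ref{chord}) is strict.
Also $\ell_f(B_*)<1/r_2$, since $\ell_f$ decreases and $B_*>B_2$. We obtain
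$T_D>-\epsilon_-$, which with (\ref{th1}) is the lower bound in (\ref{th2}).

Next take $f=r^2V'$. It is convex in $B$ by the last condition (\ref{V2}),
and $\ell_f(B_*)=\Omega$. The third relation (\ref{mom}) and the estimates
(\ref{XY}) give
\begin{equation}
T_D\le\frac{\tau}{12}(X-4Y)+\epsilon_+
\le\tau\left(\delta_*+\frac13\lambda\delta_1\right)+\epsilon_+ .
\end{equation}
Thus $T\le\tau(2\delta_*+\frac43\lambda\delta_1)+\epsilon_+$. Comparing with
(\ref{AT}) term by term gives the upper bound in (\ref{th2}). Finally,
(\ref{th3}) follows from
\begin{equation}
9I_1-5I_2-4I_0=36T-6A,\qquad 7I_1-5I_2-2I_0=24T-8A .
\end{equation}
The theorem is proved.

It remains to derive the criterion for $\Ib\ge0$ when $V=\sigma r-\kappa/r$.
The identity $(H_0-E_{1P})(\varphi'+\varphi/r)=-V'\varphi$ and
Eq.~(\ref{vel}) give $\int uV'\varphi\,dr=\omega^2\Ib/2$. With (\ref{null})
this becomes
\begin{equation}
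\omega^2\Ib=(2\sigma-\kappa\omega)\,Y .
\label{cornell}
\end{equation}
The chord of the convex function $\omega+2/r^2$ through $r_1$ and $r_2$ is
$C_1-C_2r$, with $C_1,C_2>0$. The function minus its chord has the sign of
$u$, so (\ref{null}) implies $C_1Y<C_2\Ib$. A negative $\Ib$ would therefore
make $Y$ negative, which contradicts (\ref{cornell}) if
$\kappa\omega\ge2\sigma$.

The same potential provides a check in closed form. Take $\kappa=2$ and let
$\sigma\to0$. The hydrogen functions give $\omega=5/36$, $B_*=7/36$,
$Y=-5\Ib/72$, $X=23\Ib/36$, and
\begin{equation}
\lan1P|r|1D\ran\lan1D|3S\ran=\frac{16}{5}\Ib,\qquad
\lan1D|r^{-1}|3S\ran=\frac1{18}\lan1D|3S\ran,\qquad E-E_{1D}\simeq3\sigma .
\end{equation}
Here the brackets are radial integrals. In the terms of (\ref{mom})
proportional to $\sigma$, only the $1D$ pole of $\psi$ survives. The second
and third relations then determine $T_D$ independently, and they agree:
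\begin{equation}
\frac{T_D}{\tau\Ib}=\frac16\left(\frac7{216}+\frac8{135}\right)
=\frac1{12}\left(\frac54-\frac{16}{15}\right)=\frac{11}{720}.
\end{equation}
For $W=r^{-3}$, Eq.~(\ref{Z}) gives $F=-1/(2r)+\frac16\ln r+r/24$, and
(\ref{dW}) gives $\delta_3/\Ib=\frac{89}{80}+\frac16\ln\frac65$. With $s=0$
this yields $T/A\simeq1.013\,\tau/c$. The lower coefficient in (\ref{th2}) is
therefore nearly attained within the class.

\section{Conclusions}

For every static potential satisfying (\ref{V1}), (\ref{V2}) and $\Ib\ge0$,
the spin-orbit amplitude in $\Upsilon(3S)\to\gamma+\chi_{bJ}(1P)$ is
positive. For the one-gluon ratio of the couplings and $a\ge4b$, the complete
tensor amplitude lies between one sixth and one third of it, up to the
remainders (\ref{eps}).

This confirms the conclusion of Ref.~\cite{BB} that the spin-orbit force is
the largest $J$-dependent effect, and extends it to a class of potentials and
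to all intermediate states. For $J=1$, however, the tensor force cannot be
neglected. Given the measured $\Gamma_0$ and $\Gamma_2$, it moves $I_1$ from
$-0.020$~GeV$^{-1}$ to a positive value. For the one-gluon ratio this value
is $0.009$--$0.029$~GeV$^{-1}$, which corresponds to
$\Gamma_1=2.5$--$29$~eV. The width does not measure the sign, and for this
reason the spin-orbit calculation could also agree with experiment.

The theorem relates the three m.e. and does not fix their overall size. It
concerns first order in the interaction (\ref{VSD}) with constant couplings.
It does not bound coupled-channel effects or second-order terms, for which
the natural expansion parameter is
$(M_{\rm cog}-M_0)/(E_{2P}-E_{1P})\approx0.1$. We have not verified
(\ref{V2}) for the particular running-coupling potential of Ref.~\cite{BB}.
A precise measurement of $\Gamma_1$ outside the intervals of Table~II would
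point to effects of these kinds, since no readjustment of the static
potential within the class could account for it.

\begin{thebibliography}{99}

\bibitem{CLEO}
M.~Artuso et al. (CLEO Collab.), Phys. Rev. Lett. {\bf 94}, 032001 (2005);
M.~Kornicer et al. (CLEO Collab.), Phys. Rev. D {\bf 83}, 054003 (2011).

\bibitem{BaBar}
J.~P.~Lees et al. (BaBar Collab.), Phys. Rev. D {\bf 84}, 072002 (2011);
arXiv:1104.5254. The partial widths are taken as quoted in Ref.~\cite{BB}.

\bibitem{GR}
A.~Grant and J.~L.~Rosner, Phys. Rev. D {\bf 46}, 3862 (1992).

\bibitem{MR}
P.~Moxhay and J.~L.~Rosner, Phys. Rev. D {\bf 28}, 1132 (1983);
R.~McClary and N.~Byers, Phys. Rev. D {\bf 28}, 1692 (1983);
H.~Grotch, D.~A.~Owen, and K.~J.~Sebastian, Phys. Rev. D {\bf 30}, 1924
(1984).

\bibitem{Fermi}
E.~Fermi, Z. Phys. {\bf 59}, 680 (1930).

\bibitem{Rosner}
J.~L.~Rosner, arXiv:1107.1273 (2011).

\bibitem{BB}
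A.~M.~Badalian and B.~L.~G.~Bakker, arXiv:1203.0936 (2012).

\bibitem{Deng}
W.-J.~Deng, H.~Liu, L.-C.~Gui, and X.-H.~Zhong, Phys. Rev. D {\bf 95},
074002 (2017); arXiv:1607.04696.

\bibitem{GM}
S.~Godfrey and K.~Moats, Phys. Rev. D {\bf 92}, 054034 (2015);
J.~Segovia, P.~G.~Ortega, D.~R.~Entem, and F.~Fern\'andez, Phys. Rev. D
{\bf 93}, 074027 (2016).

\bibitem{BPV}
N.~Brambilla, P.~Pietrulewicz, and A.~Vairo, Phys. Rev. D {\bf 85}, 094005
(2012); arXiv:1203.3020.

\bibitem{SSV}
J.~Segovia, S.~Steinbei{\ss}er, and A.~Vairo, Phys. Rev. D {\bf 99}, 074011
(2019); arXiv:1811.07590.

\bibitem{CKK}
S.~Chakravarty, S.~M.~Kim, and P.~Ko, arXiv:hep-ph/9301249 (1993).

\bibitem{BGM1}
B.~Baumgartner, H.~Grosse, and A.~Martin, Phys. Lett. B {\bf 146}, 363
(1984).

\bibitem{BGM2}
B.~Baumgartner, H.~Grosse, and A.~Martin, Nucl. Phys. B {\bf 254}, 528
(1985).

\bibitem{book}
H.~Grosse and A.~Martin, {\it Particle Physics and the Schr\"odinger
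Equation} (Cambridge University Press, 1997); A.~Martin, arXiv:0705.2353
(2007).

\bibitem{KR}
W.~Kwong and J.~L.~Rosner, Phys. Rev. D {\bf 38}, 279 (1988).

\bibitem{RS}
W.~Rarita and J.~Schwinger, Phys. Rev. {\bf 59}, 436 (1941).

\bibitem{DL}
A.~Dalgarno and J.~T.~Lewis, Proc. R. Soc. London A {\bf 233}, 70 (1955).

\bibitem{CP}
Ph.~Cl\'ement and L.~A.~Peletier, J. Differential Equations {\bf 34}, 218
(1979).

\end{thebibliography}
\end{document}
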